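\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\begin{document}

\title{Graphs of Excess Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a graph with minimum degree $d\ge3$ and odd girth at least $9$ never has exactly two more vertices than the Moore bound. Together with the known result for girth $7$, this shows that the McGee graph is the only such graph of odd girth greater than $5$.
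\end{abstract}

\maketitle

\section{Introduction}

A graph with minimum degree at least $d$ and girth at least $2k+1$ has at least
\[M(d,k)=1+d+d(d-1)+\dots+d(d-1)^{k-1}\]
vertices. This is the Moore bound, and the number of further vertices is called the \emph{excess} of the graph. We prove the following theorem.

\begin{thm}\label{thm:main}
If $d\ge3$ and $k\ge4$, then no graph with minimum degree at least $d$ and girth at least $2k+1$ has exactly $M(d,k)+2$ vertices.
\end{thm}

For $d,k\ge3$, excess $0$ was ruled out in 1973 by Bannai and Ito \cite{BI73} and by Damerell \cite{Dam}, and excess $1$ in 1981 by Bannai and Ito \cite{BI81}. Thus a $d$-regular graph of girth $2k+1\ge9$, with $d\ge3$, has at least $M(d,k)+3$ vertices, and by parity at least $M(d,k)+4$ when $d$ is odd. See \cite{EJ} for a survey of such bounds.

Excess $2$ has mostly been studied one girth at a time. Kov\'acs \cite{Kov} excluded most odd degrees for girth $5$, and Garbe \cite{Gar15} excluded all odd degrees for girth $9$. Garbe \cite{Gar26} recently showed that for girths $7$ and $11$ the excess grows with the degree, and it is proved in \cite{McG} that the McGee graph is the only example of girth $7$. Delorme and Pineda-Villavicencio \cite{DP} studied general girth under the assumption that the pairs of vertices at distance greater than $k$ form a single cycle.

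The eigenvalues of a graph of excess $2$ fall into $k$ very short intervals, and they are shared unevenly among these. We show that so many pairs of distinct eigenvalues nearly coincide that a certain product of differences, which is a nonzero integer, would have absolute value less than $1$. Playing integrality against such a product goes back to Schur \cite{Sch}; the distribution of conjugate eigenvalues is also central to the work on distance-regular graphs in \cite{BDKM}. The argument leaves $d=3$ and finitely many other pairs $(d,k)$. For these we look at the eigenvalues $\pm2$ of the excess matrix, as in \cite{Kov,Gar15}, and we quote \cite{Gar15} for the single pair $(5,4)$.

\section{Background on the Moore Polynomials}

Throughout, $k\ge4$ and $q=d-1\ge2$. A walk is \emph{reduced} if it never returns at once along the edge it has just used.

\begin{defn}
Let $G_0=1$, $G_1=x$, $G_2=x^2-d$, and $G_{r+1}=xG_r-qG_{r-1}$ for $r\ge2$. The \emph{Moore polynomials} are $F_r=G_0+G_1+\dots+G_r$.
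\end{defn}

The next three propositions are standard, and each follows by induction.

\begin{prop}\label{prop:walks}
If $A$ is the adjacency matrix of a $d$-regular graph, then the $(u,v)$ entry of $G_r(A)$ is the number of reduced walks of length $r$ from $u$ to $v$.
\end{prop}

\begin{prop}\label{prop:F}
We have $F_{r+1}=xF_r-qF_{r-1}$ for $r\ge1$. Further,
\[F_k=x^k+x^{k-1}-(k-1)qx^{k-2}-\cdots,\qquad F_k\equiv x^k+x^{k-1}\pmod q,\qquad F_k(0)=(-q)^{\lfloor k/2\rfloor}.\]
If $q$ is odd, then $z^kF_k(z+z^{-1})\equiv1+z+\dots+z^{2k}\pmod 2$.
\end{prop}

\begin{prop}\label{prop:trig}
If $x=2\sqrt q\cos\alpha$ and $r\ge1$, then
\begin{align*}
G_r(x)&=q^{r/2}\Bigl(2\cos r\alpha+\frac{q-1}q\sum_{0<j<r}\cos(r-2j)\alpha\Bigr),\\
F_k(x)&=q^{k/2}\,\frac{\sin(k+1)\alpha+q^{-1/2}\sin k\alpha}{\sin\alpha}.
\end{align*}
\end{prop}

From now on we write $\eps=q^{-k/2}$, so that $\eps\le\frac14$.

\begin{lemma}\label{lem:roots}
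The roots of $F_k$ are $\lambda_i=2\sqrt q\cos\alpha_i$, where $0<\alpha_1<\dots<\alpha_k<\pi$ and
\begin{equation}\label{eq:powersums}
\sum_i\cos2\alpha_i=\frac1{2q}-1,\qquad\sum_i\cos4\alpha_i=\frac1{2q^2}-1.
\end{equation}
If $-2\le\mu\le2$, then the roots of $F_k+\mu$ are $2\sqrt q\cos\alpha_i'$ for $1\le i\le k$, where $0<\alpha_i'<\pi$ and $|\alpha_i'-\alpha_i|\le\arcsin(2\eps)/(k+\frac12)$.
\end{lemma}

\begin{proof}
Put $s=q^{-1/2}$ and $\Phi(\alpha)=k\alpha+\arg(e^{\ii\alpha}+s)$. On $[0,\pi]$ the function $\Phi$ increases from $0$ to $(k+1)\pi$, with $\Phi'(\alpha)=k+\Re\,(1+se^{-\ii\alpha})^{-1}>k+\frac12$. By Proposition \ref{prop:trig},
\[\eps F_k(2\sqrt q\cos\alpha)=\frac{|e^{\ii\alpha}+s|}{\sin\alpha}\sin\Phi(\alpha),\]
and the fraction is at least $1$. So $\alpha_i$ is given by $\Phi(\alpha_i)=i\pi$. Also $F_k+\mu$ changes sign while $\Phi$ runs from $(i-\frac12)\pi$ to $(i+\frac12)\pi$, and $|\sin\Phi|\le2\eps$ at the root. Finally, $\pm1$ and the $e^{\pm\ii\alpha_i}$ are the roots of $z^{2k+2}+sz^{2k+1}-sz-1$, so their $r$th powers sum to $(-s)^r$ for $1\le r\le2k$. This gives \eqref{eq:powersums}.
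\end{proof}

\section{Shifting walks}

Suppose that Theorem \ref{thm:main} fails for some $k$. We fix a counterexample $\Gamma$ with $d\ge3$ as small as possible, and let $n=M(d,k)+2$. The graph $\Gamma$ is connected since $n<2M(d,k)$. It is $d$-regular, since a vertex of larger degree would have more than $n$ vertices within distance $k$. By the girth condition, a reduced walk of length at most $k$ is the unique shortest path between its ends.

Let $A$ be the adjacency matrix of $\Gamma$ and $J$ the all-ones matrix. By Proposition \ref{prop:walks},
\begin{equation}\label{eq:B}
B=J-F_k(A)
\end{equation}
is the adjacency matrix of the $2$-regular graph formed by the pairs at distance greater than $k$. It commutes with $A$. Orienting the cycles of this graph, we get a permutation $\Pi$ of the vertices, which we identify with its matrix, such that $B=\Pi+\Pi^{-1}$. Every orbit of $\Pi$ has at least three vertices. Let $\ell$ be the order of $\Pi$.

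Although $\Pi$ need not be an automorphism, it is close to being one. (Compare the treatment of repeats in \cite{FMP}.)

\begin{lemma}\label{lem:sign}
For each edge $uv$ there is a unique sign $\sigma=\sigma(uv)\in\{1,-1\}$ such that $\Pi^ju$ is adjacent to $\Pi^{\sigma j}v$ for every integer $j$.
\end{lemma}

\begin{proof}
Let $g(x,y)$ be the entry of $A$ at $(\Pi^{x+y}u,\Pi^{x-y}v)$. The equation $AB=BA$ gives
\[g(x+1,y+1)+g(x,y)=g(x+1,y)+g(x,y+1),\]
so that $g(x,y)=g(x,0)+g(0,y)-1$. As $g$ takes only the values $0$ and $1$, either $g(x,0)=1$ for all $x$ or $g(0,y)=1$ for all $y$. If both held, then $\Pi^{\pm1}u$ and $\Pi^{\pm1}v$ would form a $4$-cycle.
\end{proof}

Given a walk $u_0,\dots,u_r$ and an integer $j$, put $j_0=j$ and $j_i=\sigma(u_{i-1}u_i)j_{i-1}$. We call $\Pi^{j_0}u_0,\dots,\Pi^{j_r}u_r$ the \emph{shift} of the walk by $j$. It is a walk whose edges have the same signs as before, so shifting by $-j$ undoes it. Since $\sigma(uv)=\sigma(vu)$, a walk is reduced if and only if its shift is.

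Call an orbit \emph{short} if it has fewer than $\ell$ vertices.

\begin{lemma}\label{lem:short}
If $\ell\nmid j$ and $\Pi^j$ has fixed points, then they form a single orbit, of size $3$, $4$, or $2k+3$. If there is a short orbit of size $3$, $4$, or $2k+3$, then $\ell$ divides $3d$, $4(d-1)$, or $(2k+3)(d-2)$, respectively.
\end{lemma}

\begin{proof}
Let $X$ be the subgraph induced on the fixed points of $\Pi^j$. If $u,v\in X$ and $\dist(u,v)\le k$, then the shortest path from $u$ to $v$ equals its own shift by $j$, and so lies in $X$.

We claim that $X$ is regular. Let $u,v\in X$ with $\dist(u,v)\ge k$, and sort the neighbors of $u$ in $X$ by their distance from $v$. There is one at distance $k-1$ if $\dist(u,v)=k$, and otherwise none. Those at distance $k$ correspond to the reduced walks of length $k+1$ from $u$ to $v$ in $X$. The number at greater distance is $(AB)_{uv}$. All three counts are symmetric in $u$ and $v$, so $u$ and $v$ have the same degree in $X$. Adjacent vertices $u,u'$ of $X$ are both at distance at least $k$ from $\Pi u$, so they too have the same degree. The claim follows.

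Let $d'$ be the degree of $X$. Then $d'<d$, since $\Gamma$ is connected, and $|X|=M(d',k)+2$. By the choice of $d$ we have $d'\in\{0,1,2\}$, so $|X|$ is $3$, $4$, or $2k+3$. In the first two cases $X$ is too small to hold two orbits. In the last, $X$ is a cycle on which $B$ joins the vertices $k+1$ steps apart, and $\gcd(k+1,2k+3)=1$. This proves the first assertion.

Every short orbit is such a set $X$, with $j$ its size. So different short orbits have different sizes, and a vertex outside a short orbit $X$ has at most one neighbor in $X$. Let $C$ be another orbit that is joined to $X$ by an edge. By Lemma \ref{lem:sign}, each vertex of $C$ has one neighbor in $X$, and each vertex of $X$ has $|C|/|X|$ neighbors in $C$. If $C$ were short, symmetry would give $|C|=|X|$. Hence $|C|=\ell$, and $\ell/|X|$ divides $d-d'$.
\end{proof}

We next show that a nontrivial power of $\Pi$ moves most vertices a long way.

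\begin{lemma}\label{lem:far}
Suppose that $\ell\nmid j$, and let $n_r$ be the number of vertices $v$ with $\dist(v,\Pi^jv)=r$. Then $n_0\le2k+3$, and for $1\le r\le k$ we have
\[\frac{n_r}n\le\frac q{q-1}\,q^{-(k-r-1)/2}.\]
\end{lemma}

\begin{proof}
The bound for $n_0$ is in Lemma \ref{lem:short}. Let $r\ge1$ and $i=\lfloor(k-r)/2\rfloor$; we may assume that $i\ge1$. There are $2n_r$ pairs $(v,\sigma)$ with $\sigma=\pm1$ and $\dist(v,\Pi^{\sigma j}v)=r$. Fix one, and let $P$ be the shortest path from $v$ to $\Pi^{\sigma j}v$. Let $R$ be a reduced walk of length $i$ from $v$ to some vertex $u$, and let $R'$ be its shift by $\sigma j$. Following $R$ backward, then $P$, then $R'$, we get a walk of length at most $k$ from $u$ to $\Pi^{\sigma'j}u$, where $\sigma'$ is $\sigma$ times the product of the signs along $R$. This walk is reduced provided that $R$ avoids two possible first edges, and so for at least $(q-1)q^{i-1}$ choices of $R$. When it is reduced, the pair $(u,\sigma')$ determines it, and hence determines $R$, $v$, and $\sigma$. Thus $2n_r(q-1)q^{i-1}\le2n$.
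\end{proof}

\begin{lemma}\label{lem:two}
If there are no short orbits, then each vertex is at distance $2$ from at most two vertices of its own orbit.
\end{lemma}

\begin{proof}
Let $v,x,\Pi^av$ be a path. Its shift by $j$ runs from $\Pi^jv$ to $\Pi^{a+\sigma j}v$, where the sign $\sigma$ does not depend on $j$. If $\sigma=-1$, then taking $a-2j\in\{0,1\}$ gives a reduced walk of length $2$ from some vertex $u$ to $u$ or $\Pi u$, which is impossible. So $\sigma=1$.

Now suppose that $v$ is also at distance $2$ from $\Pi^bv$, where $b\not\equiv\pm a\pmod\ell$. Shifting the two paths, we get a closed walk of length $8$ whose alternate vertices are the four distinct vertices $v,\Pi^av,\Pi^{a+b}v,\Pi^bv$. The four vertices between them are not all equal, since they include $x$ and $\Pi^{\pm b}x$. Removing the backtracking steps therefore leaves a cycle of length at most $8$, a contradiction.
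\end{proof}

\section{Two inequalities}

We say that $(q,k)$ is \emph{large} if $q\ge q_0$ and $k\ge k_0$ for one of the columns of Table \ref{tab:corners}. In this section and the next we assume that $(q,k)$ is large, and we use the notation
\begin{gather*}
t=\frac{q-1}{2q},\qquad\beta=\frac{2.001\eps}{k+\frac12},\qquad\eta=\frac4{3(k+\frac12)},\qquad\rho=e^{-\eta},\\
c=\tfrac12\log q+\eta+0.001,\qquad\Lambda=\tfrac k2\log q-1.1,\qquad L=\tfrac k2\log q+2\log k,\\
\delta=(k^{3/2}+2\sqrt{kq})\eps,\qquad\xi=\delta\sqrt L.
\end{gather*}
Our main term and our error term will be
\[\mathcal M=\frac{(1+2t^2)\Lambda}{k+1}+\rho^2t^2-c-0.001,\qquad\mathcal E=4\xi(\sqrt c+\xi).\]

\begin{table}[ht]
\begin{tabular}{c|ccccccccc}
$q_0$&3&4&5&7&11&15&25&50&300\\
$k_0$&19&15&12&10&8&7&6&5&4\\ \hline
$\mathcal M>$&0.047&0.081&0.084&0.113&0.126&0.122&0.121&0.088&0.072\\
$\mathcal E<$&0.038&0.032&0.055&0.047&0.050&0.055&0.050&0.053&0.024
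\end{tabular}
\medskip
\caption{Bounds for $\mathcal M$ and $\mathcal E$ at $(q,k)=(q_0,k_0)$.}
\label{tab:corners}
\end{table}

\begin{lemma}\label{lem:numbers}
We have $\eps<8\cdot10^{-5}$, $\xi<0.02$, and $\mathcal M>\mathcal E$.
\end{lemma}

\begin{proof}
Substitution verifies this at the nine pairs $(q_0,k_0)$, so it is enough to check monotonicity. As $k$ increases, $\Lambda/(k+1)$ increases and $\eta$ decreases, so $\mathcal M$ increases. It also increases with $q$, because $t$ does and the coefficient of $\log q$ in $\mathcal M$ is $(2kt^2-1)/(2k+2)>0$. Replacing $k$ by $k+1$ decreases $c$ and multiplies $\xi$ by at most $(1+1/k)^2/\sqrt3<1$. Finally, as functions of $\log q$, each of $k^{3/2}+2\sqrt{kq}$, $\sqrt L$, and $\sqrt c$ has logarithmic derivative at most $\frac12$, while that of $\eps$ is $-k/2\le-2$. So $\xi$ and $\mathcal E$ decrease with $q$.
\end{proof}

Say that $\theta$ lies in the \emph{$i$th cluster} if $\theta=2\sqrt q\cos\alpha$ with $|\alpha-\alpha_i|\le\beta$. By Lemmas \ref{lem:roots} and \ref{lem:numbers}, every real $\theta$ with $|F_k(\theta)|\le2$ lies in one of these $k$ disjoint intervals. Let
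\[K(\alpha,\alpha')=\sum_{r\ge1}\frac{2\rho^r}r\cos r\alpha\cos r\alpha'=-\log|1-\rho e^{\ii(\alpha-\alpha')}|-\log|1-\rho e^{\ii(\alpha+\alpha')}|,\]
and let $H$ be the positive definite $k\times k$ matrix $\Lambda I+(K(\alpha_i,\alpha_j))$.

\begin{lemma}\label{lem:kernel}
If $\theta\ne\theta'$ lie in the $i$th and $j$th clusters, then $\log|\theta-\theta'|\le c-H_{ij}$. Also $H_{ii}\le L$.
\end{lemma}

\begin{proof}
With $\alpha,\alpha'$ the corresponding angles, we have
\[|\theta-\theta'|=\sqrt q\,|1-e^{\ii(\alpha-\alpha')}|\,|1-e^{\ii(\alpha+\alpha')}|.\]
For real $x$,
\[\rho^{-1}|1-\rho e^{\ii x}|^2=|1-e^{\ii x}|^2+4\sinh^2(\eta/2)\ge\max(|1-e^{\ii x}|,\eta)^2.\]
Hence $\log|\theta-\theta'|\le\frac12\log q+\eta-K(\alpha,\alpha')$. When $i=j$ we have $|1-e^{\ii(\alpha-\alpha')}|\le2\beta$, so we may subtract a further $\log(\eta/2\beta)\ge\Lambda$. The partial derivatives of $K$ are at most $2\rho/(1-\rho)\le2/\eta$ in absolute value, so replacing $\alpha,\alpha'$ by $\alpha_i,\alpha_j$ costs at most $4\beta/\eta<0.001$. This proves the first inequality. For the second, $K(\alpha_i,\alpha_i)\le-2\log(1-\rho)\le2\log(1+1/\eta)\le2\log k+1.1$.
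\end{proof}

\section{Large graphs}

By an \emph{eigenvalue} we now mean one of the $n-1$ eigenvalues of $A$ on the space orthogonal to the all-ones vector, counted with multiplicity. By \eqref{eq:B}, if $\theta$ is an eigenvalue, then $\mu=-F_k(\theta)$ is an eigenvalue of $B$. Thus $\mu=2\cos\phi_\mu$ with $0\le\phi_\mu\le\pi$ and $\ell\phi_\mu\in2\pi\ZZ$, and $\theta$ lies in a cluster. For each $\mu$ of this form, let $x_\mu\in\RR^k$ be the vector for which $nx_\mu(i)$ is the number of eigenvalues $\theta$ in the $i$th cluster with $-F_k(\theta)=\mu$. Put
\[\tau_j=\sum_\mu\cos(j\phi_\mu)\,x_\mu.\]
In particular, $\tau_0$ records how the eigenvalues are shared among the clusters.

\begin{lemma}\label{lem:small}
If $\ell\nmid j$, then $\sum_i|\tau_j(i)|\le\delta$.
\end{lemma}

\begin{proof}
Choose a real polynomial $f=\sum_{r=0}^kc_rG_r$ with $f(d)=0$ and with $f(\lambda_i)=\pm1$, the signs being such that $f(\lambda_i)\tau_j(i)=|\tau_j(i)|$. Define $N>0$ by
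\[N^2=\frac1n\tr f(A)^2=c_0^2+\sum_{r=1}^kc_r^2dq^{r-1}\ge\sum_{r=0}^kc_r^2q^r.\]
By Proposition \ref{prop:trig}, the derivative of $G_r(2\sqrt q\cos\alpha)$ with respect to $\alpha$ is at most $\frac12(r+1)^2q^{r/2}$ in absolute value. So for $\theta$ in the $i$th cluster, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:approx}
|f(\theta)-f(\lambda_i)|\le\frac{\beta N}2\Bigl(\sum_{r=1}^k(r+1)^4\Bigr)^{1/2}\le\frac{\beta N(k+\frac32)^{5/2}}{2\sqrt5}\le0.9k^{3/2}\eps N.
\end{equation}
It follows that $N\le1+0.9\delta N$, and so $0.9N<1$.

The matrix $\Pi^j+\Pi^{-j}$ is a Chebyshev polynomial in $B$, and $f(A)$ is symmetric. Hence $\tr(f(A)\Pi^j)$ is the sum of $f(\theta)\cos j\phi_\mu$ over the eigenvalues $\theta$, where $\mu=-F_k(\theta)$. The trace also equals $\sum_rc_rn_r$, in the notation of Lemma \ref{lem:far}. Since $q\ge3$ and $n_0/n\le(2k+3)\eps^2\le\eps$, that lemma gives
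\[\frac1n|\tr(f(A)\Pi^j)|\le N\Bigl(\sum_{r=0}^k\frac{n_r^2}{n^2q^r}\Bigr)^{1/2}\le N\eps\Bigl(1+\frac94kq\Bigr)^{1/2}\le1.6\sqrt{kq}\,\eps N.\]
Combining this with \eqref{eq:approx}, we get $\sum_if(\lambda_i)\tau_j(i)\le0.9\delta N\le\delta$.
\end{proof}

For $x\in\RR^k$, write $\|x\|=(x^THx)^{1/2}$.

\begin{lemma}\label{lem:big}
We have $\|\tau_0\|>\sqrt c+2\xi$.
\end{lemma}

\begin{proof}
The squares of the eigenvalues sum to $nd-d^2$, so
\[\frac1n\sum_\theta\Bigl(\frac{\theta^2}{2q}-1\Bigr)=-t-\frac{d^2-2q}{2qn}<-t.\]
The summand is $\cos2\alpha$ when $\theta=2\sqrt q\cos\alpha$. Thus $\gamma=\sum_i\tau_0(i)\cos2\alpha_i$ satisfies $\gamma\le-t+2\beta\le-t+\eps$, and
\[\sum_i\tau_0(i)(1-2t\cos2\alpha_i)=1-\frac1n-2t\gamma\ge1+2t^2-2\eps.\]
By \eqref{eq:powersums} and $1/q=1-2t$,
\[\sum_i(1-2t\cos2\alpha_i)^2=k(1+2t^2)+2t+2t^2+\frac{t^2}{q^2}\le(k+1)(1+2t^2).\]
Hence $\sum_i\tau_0(i)^2\ge(1+2t^2-4\eps)/(k+1)$ by the Cauchy--Schwarz inequality. Keeping only the term $r=2$ in the series for $K$, we find that
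\[\|\tau_0\|^2\ge\Lambda\sum_i\tau_0(i)^2+\rho^2\gamma^2\ge\frac{(1+2t^2)\Lambda}{k+1}+\rho^2t^2-\eps\Bigl(\frac{4\Lambda}{k+1}+1\Bigr).\]
As $\Lambda<\log(1/\eps)$, the quantity subtracted is less than $0.001$. So by Lemma \ref{lem:numbers}, we have $\|\tau_0\|^2>c+\mathcal M>c+\mathcal E=(\sqrt c+2\xi)^2$.
\end{proof}

\begin{thm}\label{thm:large}
The graph $\Gamma$ does not exist if $(q,k)$ is large.
\end{thm}

\begin{proof}
Consider the product of $\theta-\theta'$ over all ordered pairs of eigenvalues with $F_k(\theta)\ne F_k(\theta')$. It is a nonzero algebraic integer fixed by every Galois automorphism, so its absolute value is at least $1$. Let $S(x)$ be the sum of the coordinates of $x$, and put
\[Q(x,y)=x^THy-cS(x)S(y),\qquad Q(x)=Q(x,x).\]
Taking the logarithm of the product and applying Lemma \ref{lem:kernel}, we obtain
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_{\mu\ne\mu'}Q(x_\mu,x_{\mu'})\le0.
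\end{equation}

Let $Z=\{2\}$ if $\ell$ is odd and $Z=\{2,-2\}$ if $\ell$ is even. The orthogonality of the functions $j\mapsto\cos j\phi_\mu$ on $\ZZ/\ell\ZZ$ gives
\[\Sigma=Q(\tau_0)-\sum_\mu Q(x_\mu)=Q(\tau_0)-\frac2\ell\sum_{j=0}^{\ell-1}Q(\tau_j)+\sum_{\mu\in Z}Q(x_\mu),\]
and also $x_\mu=\frac1\ell\sum_{j=0}^{\ell-1}(\mu/2)^j\tau_j$ for $\mu\in Z$.

Write $a=\|\tau_0\|$ and $b=\sqrt c$. Since $0\le S(\tau_0)\le1$, we have $Q(\tau_0)\ge a^2-b^2$. If $\sum_i|y(i)|\le\delta$, then $\|y\|\le\xi$ and $b|S(y)|\le\xi$, because $H_{ii}\le L$ and $c\le L$. By Lemma \ref{lem:small}, this applies to $y=\tau_j$ for $0<j<\ell$, and to $y=x_\mu-\tau_0/\ell$ for $\mu\in Z$. For these $j$ and $\mu$ we therefore have
\[Q(\tau_j)\le\xi^2,\qquad Q(x_\mu)\ge\frac{a^2-b^2}{\ell^2}-\frac{2\xi(a+b)}\ell-\xi^2.\]
Put $\kappa=1-2/\ell+|Z|/\ell^2$. As $\ell\ge3$, we have $\kappa\ge\frac49$ and $2|Z|/\ell\le1.6\kappa$. Thus
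\[\Sigma\ge\kappa(a^2-b^2)-\frac{2|Z|}\ell\xi(a+b)-4\xi^2\ge\kappa\bigl((a+b)(a-b-1.6\xi)-9\xi^2\bigr).\]
Now $a-b>2\xi$ by Lemma \ref{lem:big}, while $a+b>1$ and $\xi<0.02$. So $\Sigma>0$, contradicting \eqref{eq:Sigma}.
\end{proof}

\section{Small graphs and cubic graphs}

Garbe \cite{Gar15} proved that there is no graph of odd degree, girth $9$, and excess $2$. This disposes of $(q,k)=(4,4)$. For the other pairs that remain we use the following result, whose proof is postponed to the end of the section.

\begin{prop}\label{prop:irred}
If $(q,k)$ is not large and is not $(4,4)$, then $F_k+2$ is irreducible over $\QQ$.
\end{prop}

We will need a variant of Eisenstein's criterion.

\begin{lemma}\label{lem:eis}
Let $q$ be even. If $F_k+2$ or $F_k-2$ is reducible, then that polynomial has an odd integer root $a$, with $|a|<2\sqrt q$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:F}, the polynomial is $x^{k-1}(x+1)$ modulo $2$, and its constant term is $2$ modulo $4$. In a factorization into two monic nonconstant polynomials, one factor has odd constant term, and so is $x+1$ modulo $2$. The bound on $a$ comes from Lemma \ref{lem:roots}.
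\end{proof}

When $q=2$, the recurrence in Proposition \ref{prop:F} shows that
\begin{equation}\label{eq:cubic}
F_r(1)\equiv0\pmod4\quad\text{and}\quad F_r(-1)\equiv2\pmod8\qquad(r\ge3).
\end{equation}

\begin{thm}\label{thm:small}
The graph $\Gamma$ does not exist if $(q,k)$ is not large.
\end{thm}

\begin{proof}
We may assume that $F_k+2$ is irreducible. Let $w$ be the number of orbits of $\Pi$, and let $W$ be the space of rational vectors that are constant on each orbit. This is the $2$-eigenspace of $B$, so $A$ acts on it. On the part of $W$ orthogonal to the all-ones vector we have $F_k(A)=-2I$. Hence the characteristic polynomial of $A$ on $W$ is $(x-d)(F_k+2)^m$ for some $m\ge0$, and $w=km+1$.

Let $T_r$ be the trace of $G_r(A)$ on $W$. By Proposition \ref{prop:F}, the roots of $F_k+2$ have sum $-1$, and their squares have sum $1+2(k-1)q$. So
\begin{equation}\label{eq:traces}
T_1=d-m,\qquad T_2=dq+m\bigl((k-2)q-k+1\bigr).
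\end{equation}
On the other hand, $T_r=\sum_CN_r(C)$, where $C$ runs over the orbits and $N_r(C)$ is the number of vertices of $C$ at distance $r$ from any given vertex of $C$. In particular $m\le d$, and $n\le w\ell\le(kd+1)\ell$.

We first use Lemma \ref{lem:short} to show that there are no short orbits. If there is one of size $3$ or $4$, then $n\le(kd+1)\max(3d,4q)$. This forces $(d,k)=(3,4)$, $(3,5)$, or $(4,4)$, with $n=48$, $96$, or $163$. When $d=3$, the sizes of the orbits are $3,9,\dots,9$ or $4,8,\dots,8$, and when $d=4$ we have $\ell\mid12$. The only possibilities are $48=3+5\cdot9$ and $163=3+4+13\cdot12$, and neither has $w\equiv1\pmod 4$. If instead the only short orbit has size $2k+3$, then $d\ge4$, $2k+3$ divides $n$, and $n\le(kd+1)(2k+3)(d-2)$. The inequality leaves $n=163,428,939$ with $k=4$ and $n=487$ with $k=5$, and in each case the divisibility fails.

Thus $n=w\ell$, and $T_2\le2w$ by Lemma \ref{lem:two}. With \eqref{eq:traces} this says that
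\[dq-2\le m\bigl(3k-1-(k-2)q\bigr).\]
So $m\ge1$. We finish by considering $q\ge4$, $q=3$, and $q=2$ in turn.

If $q\ge4$, the right side is at most $(7-k)m\le3d$, while the left side is at least $4d-2$. This is impossible.

If $q=3$, then $k\le18$ and $n=2\cdot3^k+1$. Every orbit has odd size, so each $N_1(C)$ is even, and $m$ is $2$ or $4$. But neither $2k+1$ nor $4k+1$ divides $2\cdot3^k+1$ for $4\le k\le18$.

If $q=2$, then $w\ell=3\cdot2^k$ and $5\le w\le3k+1<2^k$. So $w$ and $\ell$ are even, and $k$ is odd. The $(-2)$-eigenspace of $B$ now has dimension $w$, and on it $F_k(A)=2I$. Since $k\nmid w$, the polynomial $F_k-2$ is reducible, and so $F_k(-1)=2$ by Lemma \ref{lem:eis} and \eqref{eq:cubic}. Let $U_i,V_i$ be the Lucas sequences attached to $x^2+x+2$, and write $k=2i+1$. Then $F_k(-1)=-2U_{2i}=-2U_iV_i$, so $|U_i|=|V_i|=1$. The identity $V_i^2+7U_i^2=2^{i+2}$ gives $k=3$, a contradiction.
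\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:irred}]
For $q=2$ the result follows from Lemma \ref{lem:eis} and \eqref{eq:cubic}. What is left is the finite set of pairs with $q\ge3$ and
\[\begin{array}{c|cccccccc}
q&3&4&5\text{--}6&7\text{--}10&11\text{--}14&15\text{--}24&25\text{--}49&50\text{--}299\\ \hline
k\le&18&14&11&9&7&6&5&4
\end{array}\]
Write $P=F_k+2$ and suppose that $P$ is reducible. When $q$ is odd, Proposition \ref{prop:F} gives the factorization of $P$ modulo $2$: each divisor $h>1$ of $2k+1$ contributes factors of total degree $\varphi(h)/2$, each having as its degree the order of $2$ in $(\ZZ/h\ZZ)^*/\{\pm1\}$.

First let $k=4$. For odd $q$ the degrees modulo $2$ are $1$ and $3$, so for either parity of $q$ there is an odd root $a$, with $|a|\le33$. The equation $P(a)=0$ is a quadratic in $q$ with discriminant $5a^4+8a^3+4a^2-8$. This is a square modulo $3$, $5$, and $7$ only for $a=-29,-27,-17,1,13$, and is a square only for $a=1$. That value gives the excluded case $q=4$.

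Next let $q$ be even and $k\ge5$, and take $a$ as in Lemma \ref{lem:eis}. For $k=5$, the equation $P(a)=0$ is again a quadratic in $q$. Its discriminant $4a^6+8a^5+5a^4-24a-8$ is not a square for any odd $a$ with $|a|\le13$. For $k\ge6$, the conditions $a^2<4q$ and $q\mid a^k+a^{k-1}+2$ confine $(q,a)$ to the list
\[(4,1),\ (4,-3),\ (8,5),\ (8,-3),\ (10,\pm3),\ (14,-3),\ (14,-5),\ (16,5).\]
Running the recurrence for each of these shows that $F_k(a)\ne-2$ in the given range.

Finally let $q$ be odd and $k\ge5$. For $k=5,6,9,11,14,18$, the polynomial $P$ is irreducible modulo $2$. Otherwise let $f$ be a monic nonconstant factor of $P$ of least degree. The possibilities are as follows.
\[\begin{array}{c|ccc}
k&q&\text{degrees modulo }2&\deg f\\ \hline
7&3,5,7,9,11,13&1,2,4&1,2,3\\
8&3,5,7,9&4,4&4\\
10&3,5&1,3,6&1,3,4\\
12&3&2,10&2\\
13&3&1,3,9&1,3,4\\
15&3&5,5,5&5\\
16&3&1,5,5,5&1,5,6\\
17&3&2,3,12&2,3,5
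\end{array}\]
For $k=7$, the roots of $f$ lie in $(-2\sqrt q,2\sqrt q)$ and $f(0)$ divides $q^3-2$, and a direct search finds no factor of degree at most $3$. In the other rows we reduce modulo the prime $p$ dividing $q$, so that $P$ becomes $x^k+x^{k-1}+2$. This trinomial has a divisor modulo $p$ of one of the listed degrees in just two cases.

One is $(q,k)=(5,10)$, with $f\equiv x^3-x^2-x-1\pmod5$. Here $f(1)$ is an odd divisor of $P(1)=4\cdot911$ and $|f(1)|<(1+2\sqrt5)^3$. So $f(1)=\pm1$, whereas $f(1)\equiv3\pmod5$.

The other is $(q,k)=(3,16)$, with $f\equiv x^5+x^3-x^2+1\pmod3$. The values of $P$ at $-2,-1,0,1,2$ have the prime factorizations
\[-5981,\qquad-2^3\cdot269,\qquad6563,\qquad2\cdot2879,\qquad-41\cdot53.\]
The values $f(a)$ are odd, and $|f(a)|<(|a|+2\sqrt3)^5$. Hence $f(-2)=f(1)=-1$, $f(0)=1$, $f(-1)\in\{1,-269\}$, and $f(2)\in\{1,-41,-53,2173\}$. The fourth difference $f(2)-4f(1)+6f(0)-4f(-1)+f(-2)$ is $24$ times the coefficient of $x^4$ in $f$, so it should be divisible by $72$. It is not, for any of the eight choices.
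\end{proof}

Theorems \ref{thm:large} and \ref{thm:small} together prove Theorem \ref{thm:main}.

\section{Smaller girths}

The hypotheses of Theorem \ref{thm:main} cannot be dropped. Each of the following has excess $2$:
\begin{itemize}
\item the cycle of length $2k+3$, with $d=2$ and any $k$;
\item the McGee graph, with $d=3$, $k=3$, and $24$ vertices;
\item the Robertson graph, with $d=4$, $k=2$, and $19$ vertices.
\end{itemize}
For the McGee graph, $F_3+2=x(x^2+x-4)$ is reducible, and there are $8$-cycles, so neither Proposition \ref{prop:irred} nor the proof of Lemma \ref{lem:two} carries over. By \cite{McG} it is the only example with $d\ge3$ and $k=3$, so Theorem \ref{thm:main} completes the classification for $k\ge3$.

The argument of Section 5 gives nothing for $k=2$. There the coefficient $(2kt^2-1)/(2k+2)$ of $\log q$ in $\mathcal M$ is negative, because the two clusters hold nearly the same number of eigenvalues. We make no claim about girth $5$.

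\end{document}
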